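\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\EE}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\RR}{{\bf R}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\sN}{{\mathsf N}}
\newcommand{\Poi}{\mathrm{Poisson}}

\begin{document}
\title{A sharp criterion for Poisson statistics of\\
1d Schr\"odinger operators with random decaying potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the 1d Schr\"odinger operator whose potential is a smooth function
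of Brownian motion on a torus, multiplied by a continuous monotone factor
$a(t)\to0$. For every such factor, and every energy in the essential spectrum,
we give a necessary and sufficient condition for the rescaled eigenvalues to
converge to a Poisson process. In the bulk the condition is $La(L)^2\to\infty$.
At the bottom edge it is $a(L)^{4/3}\int_0^La^{-2/3}\to\infty$, which for
$a(t)\sim t^{-\alpha}$ means $\alpha<3/2$. We also obtain the joint limit with
the localization centers, for energies moving with $L$ and, under power decay,
for the negative eigenvalues accumulating at zero.
\end{abstract}

\section{Introduction}
When a random potential in one dimension is damped at infinity, the speed of
the damping decides both the spectral type \cite{KU,KLS} and the local
eigenvalue statistics \cite{KS,KVV,KN1,N1}. This paper determines exactly when
the statistics is Poisson for the operator
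\[
H:=-\frac{d^2}{dt^2}+a(t)F(X_t)\quad\text{on }L^2(0,\infty),
\]
with Dirichlet condition at $0$. We assume only that $a$ is continuous,
positive and non-increasing on $[0,\infty)$, with $a(t)\to0$. The process $X$
is Brownian motion on a flat torus, with generator $\cL=\frac12\Delta$ and any
initial law. The function $F$ is real, smooth and non-constant, and its mean
$\langle F\rangle$ is zero. The essential spectrum of $H$ is $[0,\infty)$. Let
$H_L$ be the Dirichlet restriction to $[0,L]$, with eigenvalues $E_j(L)$ and
normalized eigenfunctions $\psi_j$.

Kotani and Nakano \cite{KN2} proved that the points
$L(\sqrt{E_j(L)}-\sqrt{E_0})$ converge to $\Poi(d\lambda/\pi)$, the Poisson
process with intensity $d\lambda/\pi$, provided
\[
E_0>0,\qquad a(t)=t^{-\alpha}(1+o(1)),\qquad a'(t)=O(t^{-\alpha-1}),
\qquad 0<\alpha<\tfrac12 .
\]
Under the same hypotheses Nakano \cite{N2} found the joint limit with the
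localization centers. The limit is the Sine$_\beta$ process for $\alpha=1/2$
and a clock process for $\alpha>1/2$ \cite{KN1,N1}. The edge $E_0=0$ is posed
as a problem in \cite[Remark 1.4]{KN2}.

To treat the bulk and the edge together we need the right unfolding. The
integrated density of states of $-d^2/dt^2+s\dot B$, with $\dot B$ a white
noise, is \cite{FL,Hal,DL}
\begin{equation}\label{IDS}
\sN_s(E)=s^{2/3}\sN_1(s^{-4/3}E),\qquad
\frac1{\sN_1(E)}=\sqrt{2\pi}\int_0^\infty u^{-1/2}e^{-2Eu-u^3/6}\,du .
\end{equation}
Put $\sigma^2:=-2\langle F\cL^{-1}F\rangle>0$ and, for a reference energy $E$,
\[
\rho(t):=\sN'_{\sigma a(t)}(E),\qquad D=D(L,E):=\int_0^L\rho(t)\,dt .
\]
Our first result is the following.

\begin{theorem}\label{T1}
Let $E_0\ge0$. The following are equivalent, all limits being taken as
$L\to\infty$.
\begin{enumerate}
\item[(1)] $\sum_j\delta_{D(L,E_0)(E_j(L)-E_0)}\stackrel{d}{\to}\Poi(d\lambda)$
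in the vague topology.
\item[(2)] $\sum_j\delta_{d_L(E_j(L)-E_0)}\stackrel{d}{\to}\Poi(d\lambda)$ for
some non-random $d_L>0$.
\item[(3)] $La(L)^2\to\infty$ if $E_0>0$, and
$a(L)^{4/3}\int_0^La(t)^{-2/3}dt\to\infty$ if $E_0=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $E_0>0$ we have $D\sim L/(2\pi\sqrt{E_0})$, so (1) is the conclusion of
\cite[Theorem 1.1]{KN2}. It now holds for arbitrarily slow decay, such as
$a\sim1/\log t$, and up to the critical decay, for instance for
$a\sim t^{-1/2}\log\log t$. No condition on $a'$ is needed.
\end{remark}

\begin{remark}
For $E_0=0$ and $a\sim t^{-\alpha}$ the statistics is Poisson if and only if
$\alpha<3/2$, and
\[
D\sim\frac{\sqrt3\,(6/\sigma)^{2/3}}{\Gamma(1/6)^2}\cdot
\frac{L^{1+2\alpha/3}}{1+2\alpha/3}.
\]
Thus for $1/2<\alpha<3/2$ the edge is Poisson although the bulk has clock
statistics. Han \cite{Han1} identified $3/2$ as the critical edge exponent for
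the discrete model with coupling constant $L^{-\alpha}$, and predicted Poisson
behavior for $\alpha<3/2$. We do not describe the limits that replace the
Poisson process when (3) fails.
\end{remark}

Condition (3) compares two energy scales. Set
\begin{equation}\label{scales}
k(t):=\max\{|E|^{1/2},a(t)^{2/3}\},\qquad
\ell(t):=\begin{cases}k(t)^2/a(t)^2&(E\ge0)\\1/k(t)&(E<0),\end{cases}\qquad
m(t):=\frac{\ell(t)}{k(t)} .
\end{equation}
These are the wave number, the localization length and the inverse level
spacing within one localization length, near the point $t$. Condition (3) says
that
\[
\delta:=m(L)/D(L,E)
\]
tends to zero. In this form it also applies to moving energies. Let
$U(t):=D^{-1}\int_0^t\rho$, and let $\mu_j$ be the image of $\psi_j(t)^2dt$
under $U$. It belongs to the compact space ${\mathcal P}$ of probability
measures on $[0,1]$.

\begin{theorem}\label{T2}
Let $L=L_n\to\infty$, and let the reference energies $E=E^{(n)}$ satisfy one of
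the following.
\begin{enumerate}
\item[(A)] $E^{(n)}\ge0$ is bounded and $\delta\to0$.
\item[(B)] $E^{(n)}<0$, $E^{(n)}\to0$, and $a(t)=t^{-\alpha}(1+o(1))$ with
$0<\alpha<3/2$.
\end{enumerate}
Let $\Pi$ be the Poisson process on $\RR\times[0,1]$ with intensity
$d\lambda\,dw$. Then, as point processes on $\RR\times{\mathcal P}$,
\[
\sum_j\delta_{(D(E_j(L)-E),\,\mu_j)}\ \stackrel{d}{\to}\
\sum_{(\lambda,w)\in\Pi}\delta_{(\lambda,\,\delta_w)} .
\]
In case (B) one may take $L_n=\infty$; the sum then runs over the eigenvalues
of $H$ below $E/2$.
\end{theorem}

\begin{remark}
For $a\sim t^{-\alpha}$, the condition $\delta\to0$ in (A) means $\alpha<3/2$
and $EL^{2\alpha-1}\to0$. Case (B) shows that the negative eigenvalues of $H$
itself become Poissonian as they approach $0$. In case (A) the factor may
depend on $n$, provided $\sup_na_n(0)<\infty$ and $a_n(s_n)\to0$ whenever
$s_n\to\infty$; the proof uses nothing else. In particular the potential
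$L^{-\alpha}F(X_t)$ on $[0,L]$ has Poisson statistics at $E=0$ for
$0<\alpha<3/2$.
\end{remark}

Here is the idea of the proof. As in \cite{KS,AD,KN2}, we count how often the
difference of the Pr\"ufer phases at two nearby energies passes a multiple of
$\pi$. In \cite{KN2} this difference is expanded in powers of $a$ until an
integrable power appears. That requires polynomial decay, and the coefficients
blow up as $E\to0$. We instead cut $[0,L]$ into cells of length $\ell(t)$. On
each cell, integration by parts along one Gaussian direction of the noise
shows that the transition operator of the phase contracts derivatives, up to a
lower order term. Iteration gives bounds which do not deteriorate with the
number of cells. With these bounds, a diffusion approximation on boundedly many
cells, with no rate, determines the expected phase difference on the scale of
the level spacing.

The inequality of Lemma \ref{smooth} is of the type used by Hairer and
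Mattingly \cite{HM}, and averaging over one Gaussian direction is a known route
to Wegner estimates \cite{FHLM}. The passage from the expected phase difference
to the Poisson law uses contraction of phases, a restart at crossing times, and
a subdivision into blocks. Han \cite{Han2} uses these ingredients, and the
analogue of the function $h$ of Proposition \ref{diffusion}, for discrete
operators with i.i.d.\ potentials at fixed coupling. For the white noise
operator without decay, Poisson statistics is due to Dumaz and Labb\'e
\cite{DL}.

Section 2 introduces the cells and the basic estimates. Section 3 proves the
gradient estimate. Section 4 computes the expected phase difference, and
Section 5 derives the Poisson limit of the counting functions. Section 6 proves
the theorems. Appendix I contains the diffusion approximation, and Appendix II
an estimate needed only in case (B).

We omit the index $n$, which is always large, and take $L<\infty$ until Section
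6. Constants $C,c>0$ do not depend on $n$ or on initial data. For functions,
$\|\cdot\|$ is the supremum norm, and ``periodic'' means $\pi$-periodic.

\section{Behavior of the Pr\"ufer phase on a cell}
The hypothesis $\delta\to0$ in (A) is not used in this section or the next.

\subsection{Cells}
Put $v:=a\sqrt\ell/k$. By \eqref{scales}, the functions $k$, $v$, $ma^2$ are
non-increasing, $\ell$ and $m$ are non-decreasing, and
\begin{equation}\label{basic}
k\le C,\qquad k\ell\ge1,\qquad v\le1,\qquad m/v=\sqrt\ell/a .
\end{equation}
In case (A), $v=1$ and $ma^{4/3}$ is non-decreasing. In case (B),
$ma^{4/3}=v^{4/3}$. By \eqref{IDS} and Laplace's method, $\sN_1'(y)$ is
positive, is asymptotic to $1/(2\pi\sqrt y)$ as $y\to\infty$, and decays faster
than any power as $y\to-\infty$. Hence, for $p\ge0$ and $v_*\in(0,1)$,
\begin{equation}\label{rho}
\rho\le C_p\,v^p/k,\qquad\text{and}\qquad
\rho\ge c(v_*)/k\ \text{ where }v\ge v_* .
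\end{equation}

The function $t+\ell(t)$ is continuous and strictly increasing. Going backwards
from $L$, we find $0=t_0<t_1<\dots<t_N=L$ with
\[
t_1\le\ell(0),\qquad t_{j+1}=t_j+\ell(t_j)\quad(j\ge1).
\]
The \emph{cells} are the intervals $J_j=[t_j,t_{j+1})$, the last one being
closed. We write $a_j,k_j,\ell_j,m_j,v_j$ for the values at $t_j$. Since
$t_j\ge c(j-1)$, for any $\ell_*$ there is $j_0$, independent of $n$, such that
$\ell_j\ge\ell_*$ for $j\ge j_0$.

In case (B) we have $\ell(t)\le a(t)^{-2/3}=o(t)$. So $a_j/a_{j+1}$ is bounded
and tends to $1$ as $j\to\infty$, uniformly in $n$, and the same holds for the
ratios of consecutive $k_j,\ell_j,v_j$. With $t_*=|E|^{-3/(4\alpha)}$,
\eqref{rho} gives
\[
v(t)\asymp\min\{1,(t_*/t)^\alpha\},\qquad
D\asymp(L\wedge t_*)^{1+2\alpha/3},\qquad m(L)\asymp(L\wedge t_*)^{4\alpha/3}.
\]
Thus $\delta\to0$ in case (B) as well. Moreover, for $p=1+1/\alpha$,
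\begin{equation}\label{tail}
\int_{\{t\le L:\,v<v_*\}}\rho\,dt\le
C\int_{\{t\le L:\,v<v_*\}}\frac{v^p}{k}\,dt\le Cv_*D ,
\end{equation}
with $C$ independent of $v_*$. In both cases \eqref{rho} yields
\begin{equation}\label{weights}
\int_{J_j}\rho\,dt\le Cm_{j+1},\qquad
\sum_{j:\,v_j\ge v_*}m_j\le C(v_*)D+2m_N .
\end{equation}

\subsection{Pr\"ufer variables}
We consider real solutions of $H\psi=(E+e(t))\psi$, where $e$ is a non-random
step function with $|e|\le1/m(L)$. For a constant $k>0$, the Pr\"ufer variables
\emph{in scale $k$} are defined by
$(\sqrt k\,\psi,\psi'/\sqrt k)=r(\sin\theta,\cos\theta)$. With
$\epsilon(t)=a(t)/k$ and $b(t)=(E+e(t)-k^2)/k$, they satisfy
\begin{equation}\label{prufer}
\theta'=k+(b-\epsilon F(X_t))\sin^2\theta,\qquad
(\log r)'=-\tfrac12(b-\epsilon F(X_t))\sin2\theta .
\end{equation}
A change of scale acts by a diagonal matrix of determinant one; on phases it
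fixes $\frac\pi2\ZZ$. Unless a fixed scale is specified, we use the scale $k_j$
on $J_j$.

Let $T=T_{s,t}\in SL_2(\RR)$ be the transfer matrix, and $\Phi=\Phi_{s,t}$ the
map $\theta_s\mapsto\theta_t$. This map is increasing and commutes with
translation by $\pi$. Since $\det T=1$,
\begin{equation}\label{flow}
\Phi'=\frac{r_s^2}{r_t^2}\le\|T\|^2,\qquad|\Phi''|\le2\|T\|^4,\qquad
\sin^2(\Phi(\theta)-\Phi(\tilde\theta))\le\Phi'(\theta)\Phi'(\tilde\theta).
\end{equation}
If $\theta_s$ is fixed and $e$ is varied in the direction $\dot e$, then
\begin{equation}\label{variation}
\dot\theta_t=r_t^{-2}\int_s^t\dot e(u)\psi(u)^2\,du .
\end{equation}
In particular $\theta_t$ increases with $e$. By Sturm's theorem, if
$\theta_0=0$ then $\lfloor\theta_L/\pi\rfloor$ is the number of eigenvalues of
$H_L-e$ in $(-\infty,E]$.

The next identity is a version of the integration by parts in \cite{KU}. Fix a
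scale $k$ and put $\varphi_t=\theta_t-k(t-s)$ and
$\cV=\sin^2\theta\,(\partial_\theta+\partial_\varphi)$. Let
$G(x,\theta,\varphi)$ be smooth, periodic in $\theta$ and $\varphi$, and of
mean zero in $x$. Put
\[
\cR G:=\int_0^\infty(e^{u\cL}G)(x,\theta+ku,\varphi)\,du .
\]
Then $(\cL+k\partial_\theta)\cR G=-G$, and $\cR G$ and its derivatives are
bounded uniformly in $k$. Let $B$ be the Euclidean Brownian motion driving $X$.
For continuous non-increasing $f\ge0$, It\^o's formula and integration by parts
give
\begin{equation}\label{ito}
\int_s^tfG\,du=\int_s^tf\,(b-\epsilon F)\,\cV\cR G\,du
+\int_s^tf\,\nabla_x\cR G\cdot dB+O(f(s)),
\end{equation}
where the functions are evaluated at $(X_u,\theta_u,\varphi_u)$.

A \emph{window} is an interval $[s_0,s_0+R\ell]$, $s_0\le L$, with the fixed
scale $k$; here $k,\ell,v$ are evaluated at $s_0$. Either $E=k^2$ or $k\ell=1$,
so on a window
\begin{equation}\label{window}
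|b|\le3/\ell,\qquad\epsilon^2\le v^2/\ell .
\end{equation}
Let $T^*$ be the supremum of $\|T_{u,t}\|$ over $u,t$ in the window.

\begin{lemma}\label{moments}
(1) For real $G$ as above, any initial time $s$ in the window, and any initial
data,
\[
\PP\Big(\sup_t\Big|\int_s^t\epsilon G\,du\Big|\ge C_Rv+y\Big)
\le2e^{-y^2/(C_Rv^2)},\qquad y>0 .
\]
Every moment of $T^*$ is bounded in terms of $R$.

(2) If $R=1$ and $T^*\le K$, the set of $t$ in the window with
$|\sin\theta_t|\le\eta$ has measure at most $C_K\eta\ell$.
\end{lemma}

\begin{proof}
(1) Use \eqref{ito} with $f=\epsilon$. By \eqref{window}, the martingale has
quadratic variation at most $C_Rv^2$, and the other terms are at most $C_Rv$.
The exponential martingale inequality gives the first claim. For the second,
take $G=F\sin2\theta$ and use \eqref{prufer} for two basis solutions.

(2) Normalize so that $K^{-1}\le r\le K$, and put $y=r\sin\theta$. Then
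$y'=kr\cos\theta$. So $|y'|\le kK$ everywhere, and $|y'|\ge k/(2K)$ on the set
$\{|y|<1/(2K)\}$. An interval of length $1/k$ therefore meets at most $K^2+2$
components of this set. For $\eta<1/(2K^2)$, each component contains a set of
measure at most $4K^2\eta/k$ on which $|y|\le K\eta$. The window is covered by
at most $2k\ell$ such intervals.
\end{proof}

\section{A gradient estimate}
Put $\hat v_j:=v_ja_{j+1}/a_j\le1$. By \eqref{basic},
\begin{equation}\label{vhat}
m_j/\hat v_j=\sqrt{\ell_j}/a_{j+1}\le m_{j+1}/v_{j+1}.
\end{equation}

\begin{lemma}\label{smooth}
For every $\eta>0$ there are $\ell_*$ and $C_\eta$ with the following property.
Let $j\ge1$ and $\ell_j\ge\ell_*$, and let $\Phi$ be the phase map across $J_j$
in scale $k_j$. Let $g(x,\theta)$ be measurable, and $C^1$ in $\theta$. Then
for $p=0,1,2$ and all initial data $(x,\theta)$ at $t_j$,
\[
\big|\EE\big[\Phi'(\theta)^p\,(\partial_\theta g)(X_{t_{j+1}},\Phi(\theta))\big]\big|
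\le\eta\|\partial_\theta g\|+C_\eta\hat v_j^{-1}\|g\| .
\]
\end{lemma}

\begin{proof}
Write $J=J_j$ and $\ell=\ell_j$.

\emph{Step 1: a Gaussian direction.} Cut $J$ into intervals $I_i=[s_i,s_{i+1}]$
of equal length $\tau\in[\tau_0/2,\tau_0]$, where $\tau_0\le1$ is chosen below.
Let ${\bf e}_i$ be a unit vector, depending measurably on $X_{s_i}$, with
${\bf e}_i\cdot\nabla F(X_{s_i})=|\nabla F(X_{s_i})|$. Set
\[
\phi(t)=\beta_i\sin\frac{\pi(t-s_i)}\tau\,{\bf e}_i\qquad(t\in I_i).
\]
The non-random numbers $\beta_i>0$ are fixed by two conditions:
$\int_{I_i}\epsilon|\phi|\,dt$ does not depend on $i$, and
$\int_J|\phi'|^2dt=1$. Put $\zeta=\int_J\epsilon|\phi|\,dt$. Direct computation
gives $\zeta=\sqrt8\,\pi^{-2}\tau\bar\epsilon\sqrt\ell$ for some
$\bar\epsilon\in[\epsilon(t_{j+1}),\epsilon(t_j)]$. Together with the
Cauchy--Schwarz inequality this yields
\begin{equation}\label{zeta}
c\tau\hat v_j\le\zeta\le\tau,\qquad\|\phi\|\le\sqrt\tau .
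\end{equation}
Given all $B_{s_i}$, the path $B$ consists of Brownian bridges, and $\phi$ is a
unit vector of their Cameron--Martin space. Hence $B=B^0+Z\phi$, where $Z$ is
standard normal and independent of $B^0$. Both $\phi$ and $X_{t_{j+1}}$ are
determined by $B^0$. Let $\vartheta(z)$ and $Q(z)$ be the values of
$\Phi(\theta)$ and $\Phi'(\theta)^p$ for the path $B^0+z\phi$.

\emph{Step 2: non-degeneracy.} Let $\omega_i$ be $\tau$ plus the oscillation of
$B$ on $I_i$, and let $\bar\omega$ be the average of the $\omega_i$. Let
$\Omega_0$ be the event
\[
|Z|\le K,\qquad T^*\le K,\qquad\bar\omega\le K\sqrt\tau,\qquad
\frac1\ell\int_J|\nabla F(X_t)|\,dt\ge\frac12\langle|\nabla F|\rangle .
\]
We have $\EE\bar\omega\le C\sqrt\tau$. By Lemma \ref{moments}(1) and the law of
large numbers for $X$, we can fix $K$ and $\ell_*\ge1$, independently of
$\tau$, so that $\EE[\Phi'(\theta)^p;\Omega_0^c]\le\eta$.

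Work on $\Omega_0$. The parameter $z$ enters the linear equation only through
the coefficient $\epsilon F(X_t)$. Its first two $z$-derivatives have $L^1(J)$
norms at most $C\zeta$ and $C\zeta\sqrt\tau$. For $\tau_0$ small, Duhamel's
formula and Gronwall's lemma bound all transfer matrices by $2K$ for
$|z|\le K$. Differentiating them twice by Duhamel's formula, we get
\begin{equation}\label{second}
|Q|+|Q'|\le C_K,\qquad|\vartheta''|\le C_K\zeta\sqrt\tau\qquad(|z|\le K).
\end{equation}
By \eqref{variation},
\[
-\vartheta'(Z)=\int_J\frac{r_t^2}{r_{t_{j+1}}^2}\sin^2\theta_t\;
\epsilon(t)\,\nabla F(X_t)\cdot\phi(t)\,dt .
\]
Since $|\theta'|\le C$, for all $t,t'\in I_i$ we have
\[
\frac{r_t^2}{r_{t_{j+1}}^2}\sin^2\theta_t\;\nabla F(X_t)\cdot{\bf e}_i
\ge K^{-2}\sin^2\theta_{t'}\,|\nabla F(X_{t'})|-C_K\omega_i .
\]
Integrate in $t$ against $\epsilon|\phi|\,dt$, which has mass $\zeta\tau/\ell$
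on $I_i$. Then average over $t'\in I_i$ and sum over $i$. This gives
\[
-\vartheta'(Z)\ge\zeta\Big(\frac1{K^2\ell}\int_J\sin^2\theta_t\,
|\nabla F(X_t)|\,dt-C_K\bar\omega\Big)\ge\zeta(c_K-C_K\sqrt\tau).
\]
The last step uses Lemma \ref{moments}(2) and the definition of $\Omega_0$. In
view of \eqref{second}, we can now fix $\tau_0$ so small that
\begin{equation}\label{first}
|\vartheta'(z)|\ge c_K\zeta/2\qquad(|z|\le K).
\end{equation}

\emph{Step 3: integration by parts.} Let $\Omega_1$ be the event that
\eqref{second} and \eqref{first} hold. It depends only on $B^0$. The complement
of $\Omega_1\cap\{|Z|\le K\}$ lies in $\Omega_0^c$, so it contributes at most
$\eta\|\partial_\theta g\|$. Let $\gamma$ be the standard normal density. On
$\Omega_1$, omitting the variable $x$,
\[
\int_{-K}^KQ\,(\partial_\theta g)(\vartheta)\,\gamma\,dz
=\Big[\frac{Q\gamma}{\vartheta'}\,g(\vartheta)\Big]_{-K}^K
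-\int_{-K}^K\Big(\frac{Q\gamma}{\vartheta'}\Big)'g(\vartheta)\,dz .
\]
The modulus of this is at most $C_K\|g\|/\zeta$. Now use \eqref{zeta}.
\end{proof}

Let $\Psi$ be smooth and non-decreasing, with
$\Psi(\theta+\pi)=\Psi(\theta)+\pi$. For a fixed terminal time $t\le L$ and
$u\le t$, define
\[
G_u(x,\theta):=\EE[\Psi(\theta_t)\,|\,X_u=x,\ \theta_u=\theta],\qquad
q_u:=\partial_\theta G_u .
\]
The function $q_u$ is non-negative, periodic, and of mean one in $\theta$. We
measure it by
\[
[q]:=\|q\|+\|\partial_\theta q\|^{1/2}.
\]

\begin{proposition}\label{gradient}
If $u\in J_j$ and $t\in J_l$, then
\[
m_j[q_u]\le C\sum_{i=j}^l2^{j-i}\frac{m_i}{v_i}+C\,2^{j-l}m_l[\Psi'] .
\]
\end{proposition}

\begin{proof}
Put $Y_i=m_i[q_{t_i}]$. For $i<l$, let $\Gamma$ be the change of scale from
$k_i$ to $k_{i+1}$, and put
$g(x,\theta)=\Gamma'(\theta)q_{t_{i+1}}(x,\Gamma(\theta))$. Then $g\ge0$ has
mean one. With $\varkappa=k_i/k_{i+1}$, \eqref{flow} gives
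$\Gamma'\le\varkappa$ and $|\Gamma''|\le2\varkappa^2$. Since
$\varkappa m_i\le m_{i+1}$, we obtain $m_i[g]\le3Y_{i+1}$.

Let $u\in J_i$, and let $\Phi$ be the phase map from $u$ to $t_{i+1}$ in scale
$k_i$. By the Markov property,
\[
q_u=\EE[\Phi'g],\qquad
\partial_\theta q_u=\EE[\Phi''g+(\Phi')^2\partial_\theta g],
\]
where $g$ is evaluated at $(X_{t_{i+1}},\Phi(\theta))$. Lemma \ref{moments}(1)
gives $m_i[q_u]\le CY_{i+1}$. In the same way $[q_u]\le C[\Psi']$ for
$u\in J_l$.

Now let $u=t_i$, with $i\ge j_0$ so that Lemma \ref{smooth} applies. Use it
with $p=1$ for the primitive $\int_0^\theta(g-1)$, which is bounded by $\pi$,
and with $p=2$ for $g$. We obtain
\[
\|q_{t_i}\|\le\eta\|g\|+C_\eta/\hat v_i,\qquad
\|\partial_\theta q_{t_i}\|\le\eta\|\partial_\theta g\|+C_\eta\|g\|/\hat v_i .
\]
Since $(C_\eta\|g\|/\hat v_i)^{1/2}\le\eta\|g\|+C'_\eta/\hat v_i$, it follows
that $[q_{t_i}]\le2\sqrt\eta\,[g]+C''_\eta/\hat v_i$. Take $\eta=1/144$. By
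\eqref{vhat},
\[
Y_i\le\tfrac12Y_{i+1}+Cm_{i+1}/v_{i+1}\qquad(j_0\le i<l).
\]
Iterate this. The cell containing $u$ and the cells with $i<j_0$ cost a bounded
factor.
\end{proof}

Let $\theta^+,\theta^-$ be the phases for two functions $e_+,e_-$, with the
same data at time $s$. By \eqref{variation} and the Markov property,
\begin{equation}\label{mean}
\EE[\Psi(\theta_t^+)-\Psi(\theta_t^-)]
=\int_0^1dy\int_s^t(e_+-e_-)(u)\,\varrho(u)\,du ,
\end{equation}
where
\[
\varrho(u):=k_j^{-1}\EE[\sin^2\theta_u\;q_u(X_u,\theta_u)]\qquad(u\in J_j)
\]
is computed with $e=(1-y)e_-+ye_+$. Note that
$\int_{J_j}\varrho\,du\le m_j\sup_{u\in J_j}\|q_u\|$.

\section{The local density of states}
In Sections 4 and 5 we assume (A) or (B), so that $\delta\to0$. By
\eqref{weights}, $N\to\infty$. We fix $\Lambda>0$ and consider only
$|e|\le\Lambda/D$. The aim of this section is to show that
$\varrho\approx\pi\rho$.

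For $t<L$ we take $\Psi(\theta)=\theta$. For $t=L$ we take a smoothed counting
function $\Psi_L$. Put $\iota:=\delta^{1/2}m_{N-1}/m_N$, and choose $\Psi_L$ so
that
\[
\Psi_L(\theta)=\pi\lfloor\theta/\pi\rfloor\quad\text{if }
{\rm dist}(\theta,\pi\ZZ)\ge\iota,\qquad[\Psi_L']\le C/\iota .
\]
Thus $m_{N-1}[\Psi_L']\le C\delta^{1/2}D$. Define
\[
\Delta_j:=\sum_{i=j}^N2^{j-i}(m_i-m_j)+2^{j-N}\delta^{1/2}D .
\]
Since $\sum_j(m_{j+p}-m_j)\le pm_N$, we have
$\sum_j\Delta_j\le4\delta^{1/2}D$. Proposition \ref{gradient} gives
\begin{equation}\label{qbound}
m_j[q_u]\le C(m_j/v_j+\Delta_j)\qquad(u\in J_j).
\end{equation}
In case (B) we used here that the ratios of consecutive terms $m_i/v_i$ are
bounded and tend to $1$.

\subsection{Good cells}
Fix $v_*\in(0,1)$, and call $j$ a \emph{core} index if $v_j\ge v_*$. In case
(A) every index is a core index. Constants may now depend on $v_*$, except
those in \eqref{tail}, \eqref{qbound} and Lemma \ref{forbidden}. Put
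$M_j:=\lceil(D/m_j)^{1/2}\rceil\ge\delta^{-1/2}$. We call $j$ \emph{good} if
$j\pm M_j$ are core indices in $[1,N]$ and
\[
a_{j-M_j}\le(1+\delta^{1/4})\,a_{j+M_j},\qquad\Delta_j\le\delta^{1/4}m_j .
\]

\begin{lemma}\label{good}
The sum of $m_j+m_{j+1}$ over the core indices $j<N$ which are not good is
$O(\delta^{1/4}D)$.
\end{lemma}

\begin{proof}
Since $\sum_j(m_{j+1}-m_j)\le\delta D$, it suffices to sum $m_j$. The indices
with $\Delta_j>\delta^{1/4}m_j$ contribute at most $4\delta^{1/4}D$, and $j=0$
contributes at most $\delta D$.

Let $N'$ be the last core index and $A=1+\delta^{1/4}$. For $p\ge0$, the
indices $1\le j\le N'$ with $A^p\le a_j/a_{N'}<A^{p+1}$ form an interval. On it,
the properties of $ma^2$ and $ma^{4/3}$ show that $m_j$ varies by a factor at
most $4$, and that $m_j\le C\delta DA^{-4p/3}$. The indices $j$ in this
interval for which $j-M_j$ or $j+M_j$ falls outside it contribute at most
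\[
C\max_j(Dm_j)^{1/2}\le C\delta^{1/2}DA^{-2p/3}.
\]
The sum over $p$ is $O(\delta^{1/4}D)$. All remaining indices are good.
\end{proof}

Near a good cell the phase behaves like an ergodic diffusion. The following
statement is proved in Appendix I.

\begin{proposition}\label{diffusion}
Let $j=j_n$ be good. Along a subsequence, there are a probability density $\mu$
on $\RR/\pi\ZZ$ and a smooth function $h$, with $h(\theta+\pi)=h(\theta)+\pi$,
such that
\begin{equation}\label{identify}
\pi k_j\rho(u)\to\int_0^\pi\sin^2\theta\;h'(\theta)\mu(\theta)\,d\theta
\quad\text{uniformly in }u\in J_j .
\end{equation}
Moreover, for each $\eta>0$ there is $R\ge1$ such that the following holds for
large $n$. For every $[s,s']\subset[t_{j-M_j},t_{j+M_j}]$ of length $R\ell_j$,
every $e$, and all initial data at $s$:
\begin{enumerate}
\item[(1)] $|\EE g(X_{s'},\theta_{s'})-\int_0^\pi\langle g(\cdot,\theta)\rangle
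\mu(\theta)d\theta|\le\eta(\|g\|+\|\partial_\theta g\|)$ for all periodic $g$;
\item[(2)] $\EE h(\theta_{s'})-h(\theta_s)$ is within $\eta$ of a number which
does not depend on the initial data;
\item[(3)] $\EE\log(r_{s'}/r_s)\ge1$.
\end{enumerate}
\end{proposition}

\subsection{The expected phase difference}
\begin{proposition}\label{dos}
Suppose that either $0\le s\le t<L$ and $v(t)\ge v_*$, or $(s,t)=(0,L)$. Then
\[
\EE[\Psi(\theta_t^+)-\Psi(\theta_t^-)]=\pi\int_s^t(e_+-e_-)\rho\,du+o(1),
\]
uniformly in $s,t,e_\pm$ and the initial data.
\end{proposition}

\begin{proof}
By \eqref{mean} it suffices to prove $\int_s^t|\varrho-\pi\rho|\,du=o(D)$
uniformly. By \eqref{weights}, \eqref{qbound} and Lemma \ref{good}, the core
cells which are not good contribute $o(D)$. So do the core cells lying within
$\delta^{-1/2}$ cells of $s$ or $t$. Non-core cells occur only in case (B) with
$(s,t)=(0,L)$. By \eqref{tail} and Lemma \ref{forbidden}(2) they contribute at
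most $(Cv_*+o(1))D$, and in that case we let $v_*\to0$ at the end.

By \eqref{weights}, it remains to show that
$k_j|\varrho(u)-\pi\rho(u)|\to0$ uniformly on the other cells. Take any
sequence of such cells $J_j$, points $u\in J_j$ and remaining parameters, and
pass to a subsequence as in Proposition \ref{diffusion}. Given $\eta$, take the
corresponding $R$ and put $u'=u+R\ell_j\in J_{j'}$. We have
$\Delta_{j'}\le2^{R+1}\Delta_j=o(m_j)$. So for large $n$, \eqref{qbound} bounds
$[q_u]$ and $[q_{u'}]$ by a constant independent of $R$.

We claim that the periodic function $G_{u'}-h$ has bounded oscillation in
$(x,\theta)$. Two copies of $X$ can be coupled so that they coincide after a
time with bounded mean. In scale $1$ the phases have bounded speed, and a change
of scale moves a phase by less than $\pi/2$. After the coupling time, the
distance between the two phases grows by at most $\pi$, since $\Phi$ is
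increasing and commutes with translation by $\pi$. This proves the claim.

Now $G_u=\EE G_{u'}(X_{u'},\theta_{u'})$. Apply (1) to $G_{u'}-h$ minus a
constant, and apply (2). It follows that $G_u-h$ is within $C\eta$ of a
constant. Its second $\theta$-derivative is bounded, so Landau's inequality
$\|f'\|^2\le4\|f\|\|f''\|$ gives $\|q_u-h'\|\le C\sqrt\eta$. Finally, (1) on
$[u-R\ell_j,u]$ yields
\[
k_j\varrho(u)=\int_0^\pi\sin^2\theta\;h'(\theta)\mu(\theta)\,d\theta
+O(\sqrt\eta).
\]
Compare with \eqref{identify}, and let $\eta\to0$.
\end{proof}

\section{Poisson convergence of the counting functions}
For a step function $f:[0,1]\to[-\Lambda,\Lambda]$, let $\theta_t(f)$ be the
phase for $e=f\circ U/D$. For $\theta_0=0$ put
$\cN(f):=\lfloor\theta_L(f)/\pi\rfloor$. This is the number of non-positive
eigenvalues of $D(H_L-E)-f\circ U$.

\begin{lemma}\label{endpoint}
$\PP(\Psi_L(\theta_L(f))\ne\pi\cN(f))\to0$.
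\end{lemma}

\begin{proof}
Let $0\le\chi\le1$ be continuous and periodic, equal to $1$ within distance
$\iota$ of $\pi\ZZ$, and with mean $\bar\chi\le2\iota$. Apply Lemma
\ref{smooth} on the last cell, with $p=0$ and $g=\int_0^\theta(\chi-\bar\chi)$.
By \eqref{vhat},
\[
\EE\chi(\theta_L)\le\eta+C_\eta\iota/\hat v_{N-1}
\le\eta+C_\eta\delta^{1/2}/v_N .
\]
This settles subsequences on which $v_N$ is bounded below. If $v_N\to0$, use
Lemma \ref{forbidden}(1).
\end{proof}

\begin{lemma}\label{block}
Let $t=t_j$ with $j$ good, and let $s<t$ satisfy $U(t)-U(s)\to w>0$. Start all
phases at time $s$ from a common value. For constants $|\lambda|\le\Lambda$ put
\[
\Theta_u(\lambda)=\theta_u(\lambda)-\theta_u(-\Lambda),\qquad
\nu(\lambda)=\lfloor\Theta_t(\lambda)/\pi\rfloor .
\]
Then, uniformly in the initial data,
\[
\EE\nu(\lambda)=(\lambda+\Lambda)w+o(1),\qquad
\EE(\nu(\Lambda)-1)^+\le(2\Lambda w)^2+o(1).
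\]
\end{lemma}

\begin{proof}
We begin with the second claim. Once $\Theta_u(\Lambda)$ reaches $\pi$, it stays
at least $\pi$. By Proposition \ref{dos}, this happens by time $t$ with
probability at most $2\Lambda w+o(1)$. From that moment on,
$\Theta_u(\Lambda)-\pi$ is again the difference of two phases with a common
initial value. The strong Markov property and Proposition \ref{dos} give a
second factor $2\Lambda w+o(1)$.

For the first claim, let $\lambda>-\Lambda$. By Proposition \ref{dos} it
suffices to show that the fractional part of $\Theta_t(\lambda)/\pi$ tends to
$0$ in probability. We may work along a subsequence, with $R$ as in Proposition
\ref{diffusion}. Put $M=M_j$, $M'=\lfloor M/(2R)\rfloor$ and
$s'=t-M'R\ell_j$. Then $s'\ge t_{j-M}$ and $U(t)-U(s')\le CMm_j/D\to0$. Let
$\tilde\theta(\lambda)$ be the phase with parameter $\lambda$, started at time
$s'$ from $\theta_{s'}(-\Lambda)$. Write
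\begin{equation}\label{split}
\Theta_t(\lambda)=\big(\theta_t(\lambda)-\tilde\theta_t(\lambda)\big)
+\tilde\Theta,\qquad
\tilde\Theta:=\tilde\theta_t(\lambda)-\theta_t(-\Lambda)\ge0 .
\end{equation}

Cut $[s',t]$ into $M'$ pieces of length $R\ell_j$. On each piece the increment
of $\log r$ has conditional mean at least $1$, and bounded conditional variance
by Lemma \ref{moments}. By Chebyshev's inequality,
$\log(r_t/r_{s'})\ge M'/2$ with probability tending to one, for both solutions
with parameter $\lambda$. By \eqref{flow}, the first term of \eqref{split} is
then within $Ce^{-M'}$ of $\pi\ZZ$.

Proposition \ref{dos} gives $\EE\tilde\Theta\to0$. On the other hand, by
\eqref{variation} and Lemma \ref{moments}(2),
\[
\partial_y\tilde\theta_t(y)\ge c_Km_j/D\ge c_KM^{-2}
\]
whenever $T^*\le K$ on $J_{j-1}$ for the parameter $y$. For each $y$ this fails
with probability at most $C/K$. By Fubini's theorem, with probability at least
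$1-2C/K$ it holds on at least half of $[-\Lambda,\lambda]$. Hence
$\PP(\tilde\Theta\ge M^{-3})\to1$. Since $M^{-3}\gg e^{-M'}$, the claim follows
from \eqref{split}.
\end{proof}

\begin{proposition}\label{counting}
Jointly for finitely many step functions $f$,
\[
\cN(f)-\cN(-\Lambda)\ \stackrel{d}{\to}\
\Pi\{(\lambda,w):-\Lambda<\lambda\le f(w)\}.
\]
\end{proposition}

\begin{proof}
Choose $0<w_0<\dots<w_P<1$ including all interior jump points, and let $f^p$ be
the value of $f$ on $(w_{p-1},w_p)$. Take $v_*$ small. By \eqref{tail},
\eqref{weights} and Lemma \ref{good}, there are left endpoints $s_p$ of good
cells with $U(s_p)\to w_p$. Let $\nu_p$ be the function of Lemma \ref{block}
for $[s_{p-1},s_p]$, with common initial value $\theta_{s_{p-1}}(-\Lambda)$.

Move the jumps of $f\circ U$ to the points $s_p$, and call the resulting phase
$\hat\theta(f)$. Compare both profiles with their maximum. Monotonicity and
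Proposition \ref{dos} then give
$\EE|\Psi_L(\hat\theta_L(f))-\Psi_L(\theta_L(f))|\to0$. By monotonicity and
induction over the blocks,
\[
\hat\theta_L(f)\ge\theta_L(-\Lambda)+\pi\sum_{p=1}^P\nu_p(f^p).
\]
Hence the variable
$\Psi_L(\hat\theta_L(f))-\Psi_L(\theta_L(-\Lambda))-\pi\sum_p\nu_p(f^p)$ is
non-negative. By Proposition \ref{dos} and Lemma \ref{block}, its mean is at
most $2\pi\Lambda(w_0+1-w_P)+o(1)$. With Lemma \ref{endpoint} this gives
\begin{equation}\label{sum}
\limsup_{n\to\infty}\PP\Big(\cN(f)-\cN(-\Lambda)\ne\sum_p\nu_p(f^p)\Big)
\le2\Lambda(w_0+1-w_P).
\end{equation}

Let $f_1,\dots,f_I$ be the given functions and $c_1,\dots,c_I\ge0$. Put
$g_p(\lambda)=\sum_ic_i1(\lambda\le f_i^p)$. Regard $d\nu_p$ as a point measure
on $(-\Lambda,\Lambda]$, so that $\sum_ic_i\nu_p(f_i^p)=\int g_p\,d\nu_p$. We
have
\[
\Big|e^{-\int g_pd\nu_p}-1+\int(1-e^{-g_p})\,d\nu_p\Big|
\le2(\nu_p(\Lambda)-1)^+ .
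\]
By Lemma \ref{block}, the conditional mean of $e^{-\int g_pd\nu_p}$, given the
path up to $s_{p-1}$, is
\[
1-(w_p-w_{p-1})\int_{-\Lambda}^\Lambda(1-e^{-g_p})\,d\lambda
+O((w_p-w_{p-1})^2)+o(1),
\]
with non-random error bounds. Condition successively and let $n\to\infty$. Then
let $w_0\to0$, $w_P\to1$ and the mesh tend to $0$. By \eqref{sum}, the joint
Laplace transform converges to that of the Poisson counts.
\end{proof}

\section{Proof of Theorems}
\subsection{Proof of Theorem \ref{T2}}
Let $L<\infty$ first. For rational $\beta\ge0$ and $y\in(0,1)$ put
\[
A^{\beta,y}=D(H_L-E)+\beta\,1(U(t)\le y).
\]
Apply Proposition \ref{counting} to the functions $\lambda-\beta1_{[0,y]}$, with
$\Lambda$ large. It shows that the eigenvalue processes of these countably many
operators converge jointly to
$\sum_{(\lambda,w)\in\Pi}\delta_{\lambda+\beta1(w\le y)}$. The marked process of
the theorem is tight, since ${\mathcal P}$ is compact. By Skorohod's theorem we
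may assume, along a subsequence, that all these processes converge almost
surely.

Let $(\lambda,w)\in\Pi$, and let $2g>0$ be the distance from $\lambda$ to the
first coordinates of the other points. For large $n$, the operator $D(H_L-E)$
has an eigenvalue $\lambda_n\to\lambda$ at distance at least $g$ from its other
eigenvalues. Let $\mu^{(n)}$ be its mark. For $0<\beta<g/4$, perturbation theory
shows that $A^{\beta,y}$ has exactly one eigenvalue within $g/2$ of $\lambda_n$,
namely
\[
\lambda_n+\beta\mu^{(n)}[0,y]+O(\beta^2/g),
\]
with an absolute implied constant. This eigenvalue must converge to
$\lambda+\beta1(w\le y)$. Hence
$\limsup_n|\mu^{(n)}[0,y]-1(w\le y)|\le C\beta/g$. Letting $\beta\to0$ gives
$\mu^{(n)}\to\delta_w$, which identifies the limit.

Now let $L_n=\infty$ in case (B), and fix $n$. By the min-max principle, as
$L\to\infty$ the negative eigenvalues of $H_L$ decrease to those of $H$. These
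are simple and isolated, so the eigenfunctions converge in $L^2$ up to sign.
Also $D$ and $U$ converge. We can therefore choose finite $L_n'\ge n$ so large
that the marked processes for $L_n'$ and $\infty$, restricted to energies below
$E/2$, are asymptotically equal in probability. Since $D|E|\to\infty$, the
result for $L_n'$ proves the claim. \qed

\subsection{Proof of Theorem \ref{T1}}
For $E_0>0$ we have $\delta\asymp(La(L)^2)^{-1}$. For $E_0=0$ we have
$\delta\asymp(a(L)^{4/3}\int_0^La^{-2/3})^{-1}$. So (3) means $\delta\to0$, and
it implies (1) by Theorem \ref{T2}. Clearly (1) implies (2).

Suppose that (2) holds, but that $D(L,E_0)\le Cm(L)$ along a sequence
$L\to\infty$. Write $k,\ell,m$ for the values at $L$. Put $L'=L+\ell$ and
$d=d_{L'}$. Imposing a Dirichlet condition at $L$ changes the number of
eigenvalues of $H_{L'}$ in any interval by at most one.

\emph{Step 1: $d/m$ is bounded.} Let $0<e\le1/m$. By \eqref{mean}, Proposition
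\ref{gradient} with $\Psi(\theta)=\theta$, and \eqref{weights}, the expected
phase difference between the energies $E_0$ and $E_0+e$ across $[0,L]$ is at
most
\[
Ce\sum_jm_j\le Ce(D+m)\le Cem .
\]
The same bound holds across $[L,L']$, by \eqref{variation} and Lemma
\ref{moments}. So the expected number of eigenvalues of $H_{L'}$ in
$(E_0,E_0+e]$ is at most $3+Cem$. If $d/m\to\infty$ along a subsequence, take
$e=4/d$. Then (2) and Fatou's lemma give $4\le3$. Hence $d\le C_1m$ for some
$C_1$, and by (2), for every $y\ge1$,
\begin{equation}\label{gap}
\liminf\PP\big(H_{L'}\text{ has no eigenvalue in }(E_0,E_0+2y/m]\big)
\ge e^{-2C_1y}.
\end{equation}

\emph{Step 2: such gaps are too rare.} Put $\kappa_i=(E_0+iy/m)^{1/2}$ for
$i=1,2$, and $\beta=k/\kappa_1$. Since $k^2=\max\{E_0,1/m\}$, we have
$(2y)^{-1/2}\le\beta\le1$. Let $\theta^{(i)}$ be the phase at energy
$\kappa_i^2$, in scale $\kappa_i$, started from $0$ at time $L$. For these
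phases $b=0$ and $\epsilon^2\ell\le\beta^2$. By \eqref{ito},
\[
\theta^{(i)}_{L'}=\kappa_i\ell+O(1)+{\mathcal M}_i ,
\]
where ${\mathcal M}_i$ is the terminal value of a continuous martingale with
quadratic variation at most $C\beta^2$. The constants do not depend on $y$.
Moreover
\[
(\kappa_2-\kappa_1)\ell=\frac{yk}{\kappa_1+\kappa_2}\ge\frac{y\beta}3,
\qquad y\beta\ge\sqrt{y/2}.
\]
On the event in \eqref{gap}, the Dirichlet operator on $[L,L']$ has at most one
eigenvalue in $(\kappa_1^2,\kappa_2^2]$. Thus
$\theta^{(2)}_{L'}-\theta^{(1)}_{L'}<2\pi$. For large $y$ this forces
$|{\mathcal M}_i|\ge y\beta/12$ for some $i$, which has probability at most
$4e^{-cy^2}$. This contradicts \eqref{gap} when $y$ is large. \qed

\section{Appendix I}
Here we prove Proposition \ref{diffusion}. On $[t_{j-M_j},t_{j+M_j}]$ the
functions $a,k,\ell$ are constant up to a factor $1+o(1)$. The changes of scale
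therefore tend to the identity, and we may use the fixed scale $k=k(s)$. Since
$j\to\infty$, we have $\ell\to\infty$ and $\epsilon\to0$. Also
$|e|\ell/k\le\Lambda\delta\to0$. Pass to a subsequence along which
$k_j\ell_j\to\omega\in[1,\infty]$. To obtain the uniformity, it suffices to
treat an arbitrary sequence of $s$, $e$ and initial data.

It is enough to prove (1) for $g$ independent of $x$. Indeed, for fixed $K$,
\eqref{prufer} shows that $\theta_{s'}-\theta_{s'-K}-kK\to0$ uniformly. Given
the path up to $s'-K$, the law of $X_{s'}$ is within $Ce^{-cK}$ of the uniform
law in total variation.

\medskip\noindent\emph{Case 1: $\omega<\infty$.} Here $k\to0$. We may assume
that $E/k^2\to E_*$ and
$\sigma ak^{-3/2}=\sigma v(k\ell)^{-1/2}\to\sigma_*>0$. In the time variable
$u=k(t-s)$ the equation reads
\[
-y''+W'y=(E/k^2)\,y,\qquad W(u)=\int_s^{s+u/k}(\epsilon F(X_t)-e/k)\,dt .
\]
By \eqref{ito} with $G=F$ and the martingale central limit theorem, $W$
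converges in law to $\sigma_*$ times a Brownian motion. The vector $(y,y'-Wy)$
solves a linear system whose coefficients are polynomials in $W$. So the
transfer matrices depend continuously on $W$ in the uniform norm. Hence
$(\theta,\log r)$ converges in law on $[0,R\omega]$ to the Pr\"ufer variables of
the white noise equation. By Lemma \ref{moments}, the expectations in (1)--(3)
converge too.

We use the following classical facts about the white noise equation; see
\cite{FL,Hal} and \cite[Sections 2, 3]{DL}. Its phase modulo $\pi$ is a
diffusion which converges, uniformly in the starting point, to a law with a
smooth density $\mu$. Its Lyapunov exponent is positive; by the uniform
ergodicity, it is the limit of $u^{-1}\EE\log(r_u/r_0)$ uniformly in the
starting point. The variable $z=\cot\theta$ has generator
$\frac12\sigma_*^2\partial_z^2-(z^2+E_*)\partial_z$, and its invariant density
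$p(z)=\mu(\theta)\sin^2\theta$ satisfies
\begin{equation}\label{flux}
\tfrac12\sigma_*^2p'(z)+(z^2+E_*)p(z)=\sN_{\sigma_*}(E_*).
\end{equation}
The first two facts give (1) and (3) for large $R$.

Define $h$ by $h'(\theta)=\pi\mu(-\theta)$, that is, $dh/dz=-\pi p(-z)$. By
\eqref{flux}, the generator maps $h$ to the constant $\pi\sN_{\sigma_*}(E_*)$.
This gives (2).

Finally, differentiate \eqref{flux} in $E_*$, multiply by $p(-z)$ and integrate.
After an integration by parts, the terms containing $\partial_{E_*}p$ add up to
$\sN_{\sigma_*}(E_*)\int\partial_{E_*}p\,dz=0$. What remains is Halperin's
formula $\sN'_{\sigma_*}(E_*)=\int p(z)p(-z)\,dz$. So the right side of
\eqref{identify} equals $\pi\sN'_{\sigma_*}(E_*)$. By the scaling in
\eqref{IDS}, this is the limit of $\pi k\rho$.

\medskip\noindent\emph{Case 2: $\omega=\infty$.} Here $E=k^2$,
$\ell\|b\|\to0$, and $\epsilon^2\ell\to1$ uniformly. We take $\mu=1/\pi$ and
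$h(\theta)=\theta$. Since $E/a^{4/3}=(k\ell)^{2/3}\to\infty$, we have
$\pi k\rho\to1/2$. This is \eqref{identify}.

For smooth periodic $G(x,\theta,\varphi)$, let $\overline G(\varphi)$ be its
mean over $x$ and $\theta$. We claim that, uniformly in $t\in[s,s']$,
\begin{equation}\label{average}
\ell^{-1}\EE\int_s^t(G-\overline G)\,du\to0 .
\end{equation}
If $G$ has mean zero in $x$, this follows from \eqref{ito} with $f=1/\ell$. It
remains to treat $G=\partial_\theta\hat G(\theta,\varphi)$ with $\hat G$
periodic. Then $kG=\frac d{du}\hat G-(b-\epsilon F)\cV\hat G$. By Lemma
\ref{moments}(1), the left side of \eqref{average} is $O(1/(k\ell))$. This
proves the claim. The bounds involve only finitely many derivatives of $G$.

Let $G=G(\theta,\varphi)$. Apply \eqref{ito} to $FG$ with $f=\epsilon$, and then
use \eqref{average}. We get
\begin{equation}\label{drift}
\EE\int_s^t(b-\epsilon F)G\,du
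=\ell^{-1}\EE\int_s^t\overline{F\,\cV\cR(FG)}(\varphi_u)\,du+o(1).
\end{equation}
Put ${\mathsf c}(u)=\langle Fe^{u\cL}F\rangle$ and
$\sigma_k^2=2\int_0^\infty{\mathsf c}(u)\cos2ku\,du$. By the spectral theorem,
$\sigma_k^2$ is bounded below by a positive constant for bounded $k$. Let $f$
be smooth with periodic derivative, and take $G=\sin^2\theta\,f'(\varphi)$ in
\eqref{drift}. This gives
\[
\EE f(\varphi_t)-f(\varphi_s)
=\ell^{-1}\int_s^t\EE(d_2f''+d_1f')(\varphi_u)\,du+o(1),
\]
where
\[
d_2=\frac{\sigma^2}8+\frac{\sigma_k^2}{16},\qquad
d_1=-\frac14\int_0^\infty{\mathsf c}(u)\sin2ku\,du .
\]
The choice $f(\varphi)=\varphi$ gives (2). The choice $f=e^{2ip\varphi}$,
$p\in\ZZ$, gives $|\EE e^{2ip\theta_{s'}}|\le e^{-p^2\sigma^2R/2}+o(1)$. By
Fej\'er approximation this yields (1) for large $R$. Finally,
$G=-\frac12\sin2\theta$ in \eqref{drift} gives
$\EE\log(r_{s'}/r_s)=R\sigma_k^2/8+o(1)$, which proves (3). \qed

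\section{Appendix II}
In case (B) we must show that the region where $v$ is small carries almost no
eigenvalues. Let $S$ and $S'$ be the sets of angles within $\pi/8$ and $\pi/16$,
respectively, of $\pi/4+\pi\ZZ$.

\begin{lemma}\label{forbidden}
Assume (B), $|e|\le\Lambda/D$ and $(s,t)=(0,L)$.
\begin{enumerate}
\item[(1)] For every $p$ and all large $n$,
$\PP(\theta_{t_j}\notin S)\le C_pv_j^p$ for all $j\le N$.
\item[(2)] For small $v_*$,
$\sum_{j:\,v_j<v_*}\int_{J_j}\varrho\,du\le C(v_*+\delta^{1/2})D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only cells with small $v_j$ matter. On them $k=\sqrt{|E|}=1/\ell$ and $m=m_N$.
In the notation of Case 1 above, the equation is $-y''+W'y=-y$ on a time
interval of length one. For $W=0$, the phase map multiplies
$\tan(\theta-\pi/4)$ by $e^{-2}$. Let $\Omega_j$ be the event that the phase map
across $J_j$ satisfies $\Phi(S)\subset S'$ and $\Phi'\le1/2$ on $S$. By
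continuity in $W$ and Lemma \ref{moments}(1), the conditional probability of
$\Omega_j^c$, given the path up to $t_j$, is at most $Ce^{-c/v_j^2}$.

(1) Let $I=\lceil(2p+1)\log_2(1/v_j)\rceil$. Since
$t_j\asymp t_*v_j^{-1/\alpha}$ and $\ell/t_*\to0$, we have $t_{j-I}\ge t_j/2$.
Hence $v_{j-I}\le Cv_j$. Let $\Phi$ be the phase map from $t_{j-I}$ to $t_j$.
Put $\chi={\rm dist}(\cdot,S')^2$ and
$g(x,\theta)=\EE[\chi(\Phi(\theta))\,|\,X_{t_{j-I}}=x]$. On
$\Omega_{j-I}\cap\dots\cap\Omega_{j-1}$ we have $\Phi(\pi/4)\in S'$ and
$\Phi'(\pi/4)\le2^{-I}$. On this event \eqref{flow} gives
$\chi(\Phi(\theta))\le C2^{-I}\Phi'(\theta)$. Therefore
\[
\int_0^\pi g(x,\theta)\,d\theta\le C2^{-I}+CIe^{-c/v_j^2}\le Cv_j^{2p+1}.
\]
Proposition \ref{gradient}, with terminal time $t_j$ and $\Psi(\theta)=\theta$,
gives $|\partial_\theta g|\le C/v_j$. A non-negative function with these two
bounds satisfies $g\le Cv_j^p$. Since $\chi\ge c$ outside $S$, this proves (1).

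(2) Take $p=1+1/\alpha$. All sums below run over indices with $v_j<v_*$. Here
$\iota=\delta^{1/2}$, and \eqref{qbound} reads
$\|q_{t_j}\|\le C(v_j^{-1}+2^{j-N}/\iota)$. Let $A_j$ be the supremum of
$q_{t_j}(x,\theta)$ over all $x$ and $\theta\in S$. Splitting according to
$\Omega_j$ gives
\[
A_j\le\tfrac12A_{j+1}+Ce^{-c/v_j^2}\|q_{t_{j+1}}\|,\qquad A_N\le C/\iota .
\]
Summing, we obtain $\sum A_j\le C\sum v_j^p+C/\iota$. Next, the Markov property,
the Cauchy--Schwarz inequality and (1) give
\[
\int_{J_j}\varrho\,du
\le Cm_N\,\EE\big[q_{t_{j+1}}(X_{t_{j+1}},\theta_{t_{j+1}})^2\big]^{1/2}
\le Cm_N\big(A_{j+1}+v_j^{p+1}\|q_{t_{j+1}}\|\big).
\]
So the sum in (2) is at most $Cm_N(\sum v_j^p+1/\iota)$. Now use \eqref{tail}
and $m_N/\iota=\delta^{1/2}D$.
\end{proof}

\small
\begin{thebibliography}{99}
\bibitem{AD} Allez, R., Dumaz, L.: From sine kernel to Poisson statistics,
Electron. J. Probab. {\bf 19} (2014), 1--25.

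\bibitem{DL} Dumaz, L., Labb\'e, C.: Localization crossover for the continuous
Anderson Hamiltonian in 1-d, Invent. Math. {\bf 235} (2024); arXiv:2102.09316.

\bibitem{FHLM} Fischer, W., Hupfer, T., Leschke, H., M\"uller, P.: Existence of
the density of states for multi-dimensional continuum Schr\"odinger operators
with Gaussian random potentials, Commun. Math. Phys. {\bf 190} (1997), 133--141.

\bibitem{FL} Frisch, H. L., Lloyd, S. P.: Electron levels in a one-dimensional
random lattice, Phys. Rev. {\bf 120} (1960), 1175--1189.

\bibitem{HM} Hairer, M., Mattingly, J. C.: Ergodicity of the 2D Navier--Stokes
equations with degenerate stochastic forcing, Ann. of Math. {\bf 164} (2006),
993--1032.

\bibitem{Hal} Halperin, B. I.: Green's functions for a particle in a
one-dimensional random potential, Phys. Rev. {\bf 139} (1965), A104--A117.

\bibitem{Han1} Han, Y.: Universal edge scaling limit of discrete 1d random
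Schr\"odinger operator with vanishing potentials, arXiv:2306.17001.

\bibitem{Han2} Han, Y.: Poisson statistics for one-dimensional
Anderson--Bernoulli Schr\"odinger operators, arXiv:2610.21268.

\bibitem{KS} Killip, R., Stoiciu, M.: Eigenvalue statistics for CMV matrices:
from Poisson to clock via random matrix ensembles, Duke Math. J. {\bf 146}
(2009), 361--399.

\bibitem{KLS} Kiselev, A., Last, Y., Simon, B.: Modified Pr\"ufer and EFGP
transforms and the spectral analysis of one-dimensional Schr\"odinger operators,
Commun. Math. Phys. {\bf 194} (1998), 1--45.

\bibitem{KN1} Kotani, S., Nakano, F.: Level statistics of one-dimensional
Schr\"odinger operators with random decaying potential, Interdiscip. Math. Sci.
{\bf 17} (2014), 343--373.

\bibitem{KN2} Kotani, S., Nakano, F.: Poisson statistics for 1d Schr\"odinger
operators with random decaying potentials, Electron. J. Probab. {\bf 22} (2017),
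no.~69, 1--31; arXiv:1605.02416.

\bibitem{KU} Kotani, S., Ushiroya, N.: One-dimensional Schr\"odinger operators
with random decaying potentials, Commun. Math. Phys. {\bf 115} (1988), 247--266.

\bibitem{KVV} Kritchevski, E., Valk\'o, B., Vir\'ag, B.: The scaling limit of
the critical one-dimensional random Schr\"odinger operator, Commun. Math. Phys.
{\bf 314} (2012), 775--806.

\bibitem{N1} Nakano, F.: Level statistics for one-dimensional Schr\"odinger
operators and Gaussian beta ensemble, J. Stat. Phys. {\bf 156} (2014), 66--93.

\bibitem{N2} Nakano, F.: Shape of eigenvectors for the decaying potential model,
arXiv:2203.03125.
\end{thebibliography}
\end{document}
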